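\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Claim}{Claim}

\newcommand{\SM}{\mathsf{StableMatching}_{\mathsf u}}
\newcommand{\Sat}{\mathsf{SAT}_{\mathsf u}}
\newcommand{\V}{\mathsf V}
\newcommand{\D}{\mathsf D}
\newcommand{\R}{\mathsf R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}

\begin{document}
\title{\bf Tight Bounds on the Complexity of Trial and Error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the trial-and-error model of Bei, Chen and Zhang, an algorithm proposes solutions to a hidden instance and is told only the index of one violated constraint. For stable matching with $n$ men and $n$ women, the number of trials needed has been known to lie between $\Omega(n^2)$ and $O(n^2\log n)$. We prove that it is $\Theta(n^2\log n)$. The lower bound holds for randomized algorithms with any constant success probability, even if the preferences of one side are public. The proof builds into the preference lists a mechanism that makes the algorithm solve many edge-disjoint markets on the same agents.

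We also determine the trial complexity of SAT. With $n$ variables and $2\le m\le 2^{n/2}$ clauses it is $\Theta(m\min\{m,n\}+m\log n)$, which improves both the known upper bound and the known lower bound.
\end{abstract}

\section{Introduction}

Solving a problem can be much cheaper than learning its input. How much cheaper depends on how the input can be observed, and often the only thing we observe is the failure of an attempt.
\begin{itemize}
\item A clearinghouse announces an assignment of applicants to jobs, and later hears that one applicant and one employer would rather have each other. Must it learn a large part of everybody's ranking before the complaints stop?
\item An engineer configures a system and receives an error code, which names a broken rule without stating it. How many attempts are needed to find a valid configuration, or to conclude that there is none?
\end{itemize}

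\subsection{Trial and Error}

Bei, Chen and Zhang~\cite{BCZ} introduced a model for such questions. Their main theorem on the number of trials \cite[Theorem~2]{BCZ} concerns the two examples above, stable matching and SAT. For stable matching it gives
\begin{equation}\label{eq:old}
\Omega(n^2)\le \R(\SM)\le \D(\SM)\le O(n^2\log n).
\end{equation}
For SAT it gives an upper bound of $O(mn)$, and lower bounds of $\Omega(mn)$ for $m=\Omega(n^2)$ and $\Omega(m^{3/2})$ for $m=o(n^2)$. They asked for the gaps to be closed. Emamjomeh-Zadeh, Gonczarowski and Kempe~\cite{EGK} independently reached the bounds~\eqref{eq:old}. They also left the gap open, and interpreted it as the question of whether a stable matching can be found with far fewer queries than the $\Theta(n^2\log n)$ bits that describe the preferences. We show that it cannot.

\subsection{Model and Preliminaries}

We use the model of~\cite{BCZ}. The input is a hidden list of constraints, fixed in advance. In a \emph{trial}, the algorithm submits a candidate solution to a \emph{verification oracle} $\V$, which either confirms it or returns the index of a violated constraint. When several constraints are violated, $\V$ chooses among them adversarially. As in the lower bounds of~\cite{BCZ}, its choice may depend on earlier trials. Computation is free. For a problem $\mathsf A_{\mathsf u}$ with unknown input, $\D(\mathsf A_{\mathsf u})$ is the worst-case number of trials of the best deterministic algorithm, and $\R(\mathsf A_{\mathsf u})$ is the worst-case expected number for the best zero-error randomized algorithm. Logarithms are to base $2$.

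\subsection{Our Results and Techniques}

\begin{Thm}\label{thm:SM}
$\R(\SM)$ and $\D(\SM)$ are both $\Theta(n^2\log n)$. Moreover, for every constant $p>0$, a randomized algorithm that finds a stable matching with probability at least $p$ needs $\Omega(n^2\log n)$ trials in expectation, even if it knows the women's preferences.
\end{Thm}

The upper bound is that of~\eqref{eq:old}; our contribution is the lower bound. Its main tool is a \emph{driver}, a search game that cannot be won without passing through almost all of a prescribed set of situations. We build drivers into preference lists. One driver yields a sparse market in which a typical edge costs $\Omega(\log n)$ trials. Further drivers combine many copies of that market into a dense one, losing only a constant factor in the cost per edge.

\begin{Thm}\label{thm:SAT}
For formulas with $n$ variables and $m$ clauses, where $2\le m\le 2^{n/2}$, both $\R(\Sat)$ and $\D(\Sat)$ are $\Theta(m\min\{m,n\}+m\log n)$.
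\end{Thm}

Thus the $O(mn)$ bound of~\cite{BCZ} is tight already for $m\ge n$, and it is not tight for $m=o(n)$. Some upper limit on $m$ is needed, since $2^n$ trials always suffice.

\subsection{Relation to Existing Work}

\noindent{\bf Learning from counterexamples.}
Sorting from adversarially chosen inverted pairs takes $\Theta(n\log n)$ trials~\cite{BCZ,EK}, and Alon, Moran and Moran~\cite{AMM} treat the case in which some counterexamples are untruthful. These bounds do not transfer to stable matching, where the algorithm need not learn any list. The $\Omega(n^2)$ bound of~\cite{EGK} also holds with one side known, and Theorem~\ref{thm:SM} strengthens it by the missing logarithm. Our checks in Section~\ref{sec:sort} use the observation, found in~\cite{EK}, that a fresh comparison is guessed wrongly half of the time.

\medskip\noindent{\bf Query and communication complexity.}
Finding a stable matching takes $\Omega(n^2)$ queries to the lists~\cite{NH} and $\Omega(n^2)$ bits of communication~\cite{GNOR}. There the algorithm chooses what it is told, and our result does not improve those bounds.

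\medskip\noindent{\bf Circuits and matchings.}
The simulation of comparator gates by stable or greedy matchings is due to Cook and to Mayr and Subramanian~\cite{MS}; see~\cite{CFL}. Letting the two sides rank a family of matchings in opposite orders is a classical source of instances with many stable matchings~\cite{GI}. The counting in Claim~\ref{cl:layer} adapts the decomposition lemma~\cite{RS}, and Claim~\ref{cl:wide} is a variant of the probabilistic construction of dispersers~\cite{Sip}.

\medskip\noindent{\bf Hidden constraint satisfaction.}
Ivanyos et al.~\cite{IKQSS} study the time complexity of hidden constraint satisfaction problems, and Arad et al.~\cite{ABGSSZ} study SAT with probabilistic trials. We know of no earlier improvement of the trial bounds of~\cite{BCZ} for SAT.

\section{Stable Matching}

There are $n$ men and $n$ women, each with a strict ranking of the other side. A man and a woman \emph{block} a matching if each prefers the other to his or her partner, and a matching is \emph{stable} if no pair blocks it. Stable matchings always exist, also when the lists are incomplete~\cite{GS}. In $\SM$ the rankings are hidden, and $\V$ answers an unstable matching with a blocking pair.

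\medskip\noindent{\em Idea of the proof of Theorem~\ref{thm:SM}.}
The stability of one matching depends on only two comparisons per pair, so the algorithm has to be led through many matchings. Our lists contain a control mechanism with a hidden state. A trial amounts to a guess of this state, and the guess determines which comparisons matter. The oracle says nothing about the state until those comparisons have been made correctly.

The difficulty is that the algorithm chooses its guesses. If a single hidden number selected one of $T$ situations, binary search would visit only $\log T$ of them. A driver controls $L$ parts of the market at once, and forces almost every part through almost all $T$ situations. It is essential that $L$ can be as small as $\sqrt T$.

We first use a driver to vary which women are available, so that many men have to sort portions of their lists. The resulting market is sparse. We then stack $T$ edge-disjoint markets on the same agents and let a driver force the algorithm to solve almost all of them, at the price of making about $\sqrt T$ copies of the stack. This turns a market with $T$ disjoint dense blocks into one with about $\sqrt T$ blocks. After $O(\log\log n)$ rounds, a bounded number of blocks remains. \hfill$\square$

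\subsection{Markets and Referees}

A \emph{market} is a bipartite graph of men and women in which every agent ranks its neighbors and prefers each of them to being unmatched. The women's lists are strict, while the men's lists may contain ties. All of this is public. A \emph{completion} breaks the ties. A matching is \emph{admissible} if it is stable in some completion. Equivalently, no edge is strictly preferred by both of its ends to their present situation: if there is no such edge, break each man's ties in favor of his partner. A market is \emph{perfect} if all its admissible matchings are perfect matchings.

A \emph{referee} holds a secret random completion and receives admissible matchings from a \emph{player}. Each time, it either \emph{rejects}, naming a pair that blocks in the secret completion, or \emph{passes}, which ends the game. It may pass on an unstable matching. The market is \emph{$(C,\varepsilon)$-hard} if it has a referee such that, for every player,
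\[
\E[\text{number of rejections}]\ \ge\ C\,\bigl(\Pr[\text{the referee passes}]-\varepsilon\bigr).
\]
Adding an isolated edge, with two new agents, preserves perfectness and hardness.

Players may be randomized and may stop at any time. By truncation, we may assume that they make boundedly many moves. We will often run several games with independent secrets inside a larger one. From the viewpoint of any one of them, the player together with all the other games is again a player.

\subsection{Drivers}

A \emph{driver} has $L$ \emph{ports}, $T$ ordered \emph{labels}, and a set of \emph{registers}. Each register has an independent, uniformly random secret in $\{0,\dots,b-1\}$. A \emph{setting} gives each register a value in this range. By a public rule, every setting \emph{selects} some of the ports and gives each selected port a label.

A player submits settings to an \emph{examiner}. The examiner either \emph{complains}, naming a register and saying truthfully that its secret is above, or below, the submitted value, or it passes and ends the game. A pair $(j,u)$ is \emph{covered} if some submitted setting selects port $j$ with label $u$. The driver has \emph{error} $\varepsilon$ if, for every player,
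\[
\E[\text{fraction of the $LT$ pairs that are covered}]\ \ge\ \Pr[\text{the examiner passes}]-\varepsilon .
\]

Our markets will read the registers only approximately. A \emph{probe} $\langle\rho,c\rangle$ equals $1$ if register $\rho$ has value $c$, and equals $0$ if the value differs from $c$ by at least $2$. If the difference is $1$, each occurrence of the probe evaluates arbitrarily. A \emph{formula} is built from probes and constants by AND and OR, and its size is its number of leaves. It \emph{recognizes} a set $I$ of labels at port $j$ if, whenever $j$ is selected, it equals $1$ exactly when the label of $j$ is in $I$, however the arbitrary probes evaluate.

\begin{Lem}\label{lem:driver}
Let $T$ and $L$ be powers of two, with $T$ sufficiently large and $\sqrt T/2\le L\le T$. There is a driver with $L$ ports, $T$ labels and error $1/\log T$, with $b=T^{o(1)}$ and at most $LT^{1+o(1)}$ registers, in which every interval of labels is recognized at every port by a formula of size $T^{o(1)}$.
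\end{Lem}

\begin{proof}
We construct a small driver and then compose copies of it.

\medskip\noindent\emph{The basic driver.}
Let $v$ be a large power of two, and put $b=4^v$, $\delta=v^{-4}$ and $Q=v^{64}$. The basic driver has $\ell=v^{16}$ ports and any given number $t\le v^{48}$ of labels. Take a complete $b$-ary tree of depth $65$, with the children of each node numbered $0,\dots,b-1$, and put a register at each internal node. A setting traces a path from the root to a leaf, always moving to the child named by the register. The examiner complains about the \emph{deepest} register on this path whose value is not its secret, and passes if there is none.

Each port \emph{follows} certain children of each node, but never two with consecutive numbers. It \emph{listens} to the leaves that it can reach from the root through followed children. For each port $j$ and leaf $\lambda$ we fix a label $g(j,\lambda)$. A setting with leaf $\lambda$ selects the ports $j$ that listen to $\lambda$, with labels $g(j,\lambda)$.

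To recognize the label $u$ at port $j$, take the OR, over the leaves $\lambda$ to which $j$ listens and for which $g(j,\lambda)=u$, of the AND of the probes along the path to $\lambda$. This is correct. If $j$ is selected, the AND for the current leaf is $1$. The path to any other leaf to which $j$ listens leaves the current path at a child whose number differs by at least $2$, so its AND is $0$. The formula has size at most $65b^{65}$.

Call a set of leaves \emph{wide} if at least $Q$ of them remain after deleting those below any $v/2$ children of the root.

\begin{Claim}\label{cl:wide}
The followed children and the labels can be chosen so that every wide set of leaves covers at least a $1-\delta$ fraction of the $\ell t$ pairs.
\end{Claim}

For each port and each internal node, draw independent fair bits $\xi_0,\dots,\xi_b$, and follow child $c$ if $\xi_c=1$ and $\xi_{c+1}=0$. The ports then listen to a given leaf independently, each with probability $\gamma=4^{-65}$. Let $J$ be a set of $\delta\ell/2=v^{12}/2$ ports. Call a child of the root \emph{bad for $J$} if some leaf below it has fewer than $\gamma|J|/2$ listeners in $J$. By the Chernoff bound, this has probability at most $b^{65}e^{-\gamma|J|/8}=e^{-\Omega(v^{12})}$. These events are independent for children of equal parity, and any $v/2$ children include $v/4$ of equal parity. So the probability that some $J$ has $v/2$ bad children is at most
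\[
\ell^{\,v^{12}/2}\cdot b^{v/4}\cdot e^{-\Omega(v^{13})}<1 .
\]
Fix an outcome in which every $J$ has fewer than $v/2$ bad children.

Now draw the labels $g(j,\lambda)$ independently and uniformly. Suppose that a wide set leaves uncovered a set $U$ of more than $\delta\ell t$ pairs. Then at least $\delta\ell/2$ ports each have at least $\delta t/2$ labels in $U$. Let $J$ consist of the first $\delta\ell/2$ such ports. The wide set contains $Q$ leaves that are not below a bad child for $J$. Each has at least $\gamma|J|/2$ listeners in $J$, and all the resulting pairs avoid $U$. For fixed $U$ and $Q$ fixed leaves of this kind, that has probability at most
\[
(1-\delta/2)^{Q\gamma|J|/2}=e^{-\Omega(v^{72})}.
\]
There are at most $2^{\ell t}b^{65Q}=e^{O(v^{65})}$ choices of $U$ and of the leaves. A union bound proves Claim~\ref{cl:wide}.

\begin{Claim}\label{cl:luck}
For every player, with probability at most $\delta$ the examiner passes while the leaves of the submitted settings do not form a wide set.
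\end{Claim}

Fix the player's coins. A node is \emph{entered} if it lies on the path of a submitted setting. In a given round, an internal node on the path is \emph{examined} if all registers below it on the path hold their secrets, and it is \emph{solved} if its own register does too. An entered leaf counts as solved. Thus the child chosen at an examined node is solved. Call a node \emph{lucky} if its secret is among the first $v$ distinct values with which it is examined. An internal node that is solved but not lucky has at least $v$ solved children.

Fix an internal node $\rho$ and all secrets except its own. Until $\rho$ is first entered, the game does not depend on that secret. From then until $\rho$ is solved, it depends on the secret only through the answers ``above'' and ``below'' at examinations of $\rho$. Hence the first $v$ distinct values examined come from a fixed binary decision tree with fewer than $2^v$ nodes. So $\rho$ is lucky with conditional probability at most $2^v/b=2^{-v}$.

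\emph{Watch} the root. Also, for each of the first $2Q$ children of the root to be entered, watch the nodes on the paths to the first $Q$ distinct leaves entered below it. Whether a node is watched is settled when it is first entered, and at most $130Q^2+1$ internal nodes are watched. So some watched node is lucky with probability at most $(130Q^2+1)2^{-v}\le\delta$.

Suppose that none is lucky and the examiner passes. If $2Q$ children of the root were entered, the entered leaves are wide. Otherwise, consider any of the at least $v$ solved children of the root. If fewer than $Q$ leaves below it were entered, every entered node of its subtree would be watched, and hence not lucky. Induction on the height would then give $v^{64}=Q$ solved leaves there, a contradiction. So $v$ children each have $Q$ entered leaves, and again the entered leaves are wide. This proves Claim~\ref{cl:luck}.

By the two claims, the basic driver has error $2\delta$.

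\medskip\noindent\emph{Composition.}
Take an outer driver with error $\varepsilon_1$. For each of its pairs $(j,u)$, take an independent copy of an inner driver with error $\varepsilon_2$. The composed driver has ports $(j,j')$ and labels $(u,u')$. A setting selects $(j,j')$ with label $(u,u')$ if its outer part selects $j$ with label $u$, and its part in copy $(j,u)$ selects $j'$ with label $u'$.

The composed examiner goes through the pairs selected by the outer part. It consults the corresponding copies, skipping those that have passed before, and forwards the first complaint. If there is none, it consults the outer examiner and repeats its answer. A pair covered in a copy yields a covered pair of the composed driver. A pair is covered in the outer game only if its copy has passed. So the expected covered fraction is at least
\[
\E[\text{fraction of copies that pass}]-\varepsilon_2\ \ge\ \Pr[\text{the outer examiner passes}]-\varepsilon_1-\varepsilon_2 .
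\]
In other words, errors add.

Let $v$ be the least power of two that is at least $\sqrt{\log T}$. Compose $k=\lceil \log T/(48\log v)\rceil$ basic drivers whose numbers of labels multiply to $T$. The error is at most $2kv^{-4}\le1/\log T$. There are $v^{16k}\le T^{1/3}v^{16}\le\sqrt T/2$ ports, and we repeat each equally often to obtain exactly $L$. There are at most $kLT$ copies of basic drivers, each with at most $b^{65}=T^{o(1)}$ registers.

Order the labels lexicographically. The labels with a given prefix are recognized by an AND of at most $k$ basic formulas, one for each coordinate of the prefix, taken from the copy that the port and the preceding coordinates name. Indeed, up to and including the first coordinate at which the prefix disagrees with the true label, these are copies in which the port is selected. Every interval is a union of at most $2kv^{48}$ such sets, so it has a formula of size $T^{o(1)}$.
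\end{proof}

\subsection{Circuits}

A market is \emph{serial} if its men are ordered and every woman ranks her neighbors in that order. In every completion, the unique stable matching is obtained by letting each man in turn take his best remaining woman. We build serial markets by appending men to the order. We call the women \emph{wires}. At any stage, a wire holds $1$ if she has been taken and $0$ otherwise.

A new wire is the constant $0$, and a new wire with a man who lists only her is the constant $1$. A \emph{gate} on wires $w_1,w_2$ consists of two new wires $w_3,w_4$ and two men with lists
\[
(w_2,w_3)\qquad\text{and}\qquad(w_1,w_3,w_4).
\]
The first man copies the value of $w_2$ to $w_3$. After the second man's turn, $w_3$ holds the OR and $w_4$ holds the AND of the original values of $w_1,w_2$. Both men are matched, and both inputs are taken. We can therefore evaluate formulas, provided that no wire is read twice. We can also sort $N$ wires, ones first, using Batcher's network of $O(N\log^2N)$ comparators~\cite{Bat}.

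\begin{Lem}\label{lem:circuit}
Given a driver with $R$ registers and a list of formulas of total size $F$, let $N=b(F+R)$. There is a serial market with $O(N\log^2N)$ agents and one output wire per formula, with the following properties.
\begin{enumerate}
\item In every admissible matching, all men are matched. The matching determines a setting, and each output wire holds the value of its formula under that setting.
\item The secrets of the registers determine a completion. From an admissible matching and a complaint about its setting, one can compute, with no further access to the secrets, a pair that blocks in that completion.
\end{enumerate}
\end{Lem}

\begin{proof}
Fix a register $\rho$, and let $M$ be one more than the number of occurrences of its probes. Create $bM-1$ \emph{switches}. A switch is a man with a tie between two new wires, his upper and his lower one. If $s$ switches take their upper wires, the value of $\rho$ is defined to be $\lfloor s/M\rfloor$.

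Sort the upper wires, and separately the lower wires. This gives one wire for each nontrivial test $[s\ge i]$ and one for each nontrivial test $[s\le i]$. Number the occurrences of probes of $\rho$ by distinct $i\in\{0,\dots,M-1\}$. If occurrence $i$ is $\langle\rho,c\rangle$, realize it as
\[
[s\ge cM-i]\ \wedge\ [s\le (c+1)M-1+i],
\]
with constants in place of trivial tests. This is $1$ if the value of $\rho$ is $c$, and $0$ if the value differs from $c$ by at least $2$. No wire is read twice. Now evaluate the formulas by gates.

If the secret of $\rho$ is $\sigma$, let the first $\sigma M$ switches prefer their upper wires and the others their lower wires. Let $c$ be the value of $\rho$. If the complaint is $\sigma>c$, then $s<(c+1)M$, so one of the first $(c+1)M$ switches has his lower wire, and he prefers the upper one. If the complaint is $\sigma<c$, then $s\ge cM$, so some switch after the first $(c-1)M$ has his upper wire, and he prefers the lower one. A switch is the first choice of both his wires. Hence the first switch of the kind described blocks with his other wire.
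\end{proof}

These properties persist when more men are added, provided that every wire ranks the new men below the old ones.

Finally, a serial market in which all men are always matched can be made perfect by a \emph{clean-up}. The number $f$ of unmatched women does not depend on the completion. Sort all the women. Each gate leaves its inputs taken and adds as many men as women, so afterwards the unmatched women are exactly the last $f$ outputs. Append one man for each of them. The clean-up increases the size by a polylogarithmic factor.

\subsection{A Market That Forces Sorting}\label{sec:sort}

From now on $d$ is a large integer, $r$ is a power of two, and
\begin{equation}\label{eq:param}
K=16^d,\qquad K^{24}\le r\le K^{26},\qquad Z=rK^{18}.
\end{equation}

\begin{Lem}\label{lem:base}
There is a perfect $(K^{15}r^2d/4,\ 2/d)$-hard market with at most $Z/100$ agents on each side and the following shape. It contains $K^{14}$ disjoint \emph{cores}, each with $2r$ men and $4Kr$ women. Every edge either lies within a core or has an end outside all cores, and every agent has at most four edges of the second kind.
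\end{Lem}

\begin{proof}
\emph{The market.}
Take a driver with $L=K^{14}$ ports and $T=K^2r$ labels from Lemma~\ref{lem:driver}. Write the labels, in lexicographic order, as triples
\[
(a,y,h)\in[K]\times\F_K\times\{0,\dots,r-1\}.
\]
Each port has one core. Its women form \emph{classes} $1,\dots,2r$. Each class has $K$ \emph{items}, indexed by $[K]$, and $K$ \emph{markers}, indexed by $\F_K$.

These women are output wires of Lemma~\ref{lem:circuit}. We choose their formulas so that, when the port is selected with label $(a,y,h)$, the core women who hold $0$ are exactly item $a$ and marker $y$ of each class numbered above $h$. For each woman, the labels under which she must hold $1$ form at most $K^2$ intervals. So her formula has size $K^{2+o(1)}$.

Next append the men $m_1,m_1',\dots,m_r,m_r'$ of each core, in this order. Both $m_i$ and $m_i'$ list the classes $i,i+1,\dots,i+r-1$ in that order, followed by a new private woman. Within each class, $m_i$ has a tie and $m_i'$ has an arbitrary fixed order. Finish with a clean-up. By induction on $i$, if the port is selected with label $(a,y,h)$, then $m_i$ and $m_i'$ are matched to item $a$ and marker $y$ of class $i+h$, in one way or the other.

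The market is perfect and has $LrK^{3+o(1)}\le Z/100$ agents. Apart from edges within cores, a man has at most three edges. A woman has at most two from her creation, one from being read, and one from the clean-up. The only edge of a core man that leaves his core goes to his private woman. This gives the stated shape.

\medskip\noindent\emph{The secret.}
The switches are completed as in Lemma~\ref{lem:circuit}. To complete the lists of the men $m_i$, take a complete binary tree of depth $d$. Fix a map $\phi$ from $\F_K$ to its internal nodes under which every node has at least $K/2^d$ preimages. Put $\pi_i(y)=\phi(\alpha_iy+\beta_i)$, where $(\alpha_i,\beta_i)$ runs through $\F_K^2$ equally often as $i$ runs through $[r]$.

For a uniformly random $i$, the nodes $\pi_i(y)$ are pairwise independent. By Chebyshev's inequality, $2\sqrt K=2\cdot4^d$ distinct markers miss a given internal node with probability at most $2^{-d}/2$. A union bound gives:
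\begin{quote}
$(*)$\quad For any $2\sqrt K$ distinct markers, at least half of the maps $\pi_i$ send them onto the set of all internal nodes.
\end{quote}
In each class on his list, $m_i$ puts marker $y$ at the node $\pi_i(y)$, and puts each item at an independent, uniformly random leaf. He ranks the class by the in-order traversal of the tree, using a fixed order among women at the same node.

\medskip\noindent\emph{The referee.}
For each man $m_i$ of each core and each item on his list, the referee keeps a \emph{pointer}, initially at the root. Given an admissible matching, it goes through the selected ports, and through $i=1,\dots,r$ at each of them. Let the port have label $(a,y,h)$. If the pointer of $m_i$ for item $a$ of class $i+h$ is at $\pi_i(y)$, the referee makes a \emph{check}. It moves the pointer one step toward the item's leaf, and tests whether $m_i$ has the one he prefers among that item and marker $y$ of that class. If not, she is matched to $m_i'$, whom she ranks below $m_i$, and the referee at once rejects with this blocking pair.

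If no check fails, the referee submits the setting to the examiner. It converts a complaint into a blocking pair by Lemma~\ref{lem:circuit}, and it passes if the examiner does.

\medskip\noindent\emph{The cost.}
The direction in which a pointer moves is a fair coin, independent of everything that has happened before, and it decides which of the two women $m_i$ prefers. So each check fails with conditional probability $1/2$. The expected number of rejections is therefore at least half the expected number of checks.

Fix a port and values $a,h$. Let $s$ be the number of markers $y$ for which $(a,y,h)$ is covered at this port in the game with the examiner. List these markers in the order in which they are first covered, and cut off
\[
\min\bigl\{d,\ \lfloor s/(2\sqrt K)\rfloor\bigr\}\ \ge\ ds/K-1
\]
consecutive windows of $2\sqrt K$ markers each. The inequality holds because $s\le K$ and $2d\sqrt K\le K$.

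Suppose that $\pi_i$ maps a window onto all internal nodes. Then the pointer of $m_i$ for item $a$ of class $i+h$ moves during that window, unless it has already made all its $d$ moves. Indeed, some marker of the window is mapped to the node at which the pointer starts. In the trial that covers this marker the referee reaches $m_i$, so the pointer moves then if it has not moved earlier in the window. By $(*)$, these $r$ pointers make at least $(r/2)(ds/K-1)$ moves in total.

Sum over the $LKr$ choices of the port, $a$ and $h$. If $\theta$ is the covered fraction, the number of checks is at least $LKr^2d\,(\theta-1/d)/2$. The checks do not use the secrets of the registers, so $\E[\theta]\ge\Pr[\text{pass}]-1/\log T$. Since $\log T\ge d$, the lemma follows.
\end{proof}

\subsection{Stacking Markets}

\begin{Lem}\label{lem:stack}
Let $T$ be a sufficiently large power of two, and let $L=2^{\lfloor(\log T)/2\rfloor}$. Let $G_1,\dots,G_T$ be perfect $(C,\varepsilon)$-hard markets on the same $N$ men and $N$ women, with pairwise disjoint edge sets. Then there is a perfect $(LTC,\ \varepsilon+1/\log T)$-hard market of the following shape. It has $L$ \emph{blocks} of $N$ men and $N$ women each, and $T^2$ further agents on each side, called \emph{hubs}. Every edge lies within a block or is incident to a hub.
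\end{Lem}

\begin{proof}
\emph{The market.}
Take a driver with $L$ ports and labels $1,\dots,T$. Apply Lemma~\ref{lem:circuit} with, for each port and each $u<T$, two copies of a formula recognizing the labels greater than $u$. For each port, sort its $2T-2$ outputs into wires $w_1,\dots,w_{2T-2}$, and write $z_u=w_{2u-1}$. Call the men created so far \emph{early}. For each port, append men $x_1,\dots,x_{T-1}$, where $x_u$ lists $w_{2u}$ and then a new private woman. Finish with a clean-up. This perfect serial market has $LT^{1+o(1)}\le T^2$ agents. Padded with isolated edges, it forms the hubs.

For each port, add a block containing a copy of each of $G_1,\dots,G_T$, called its \emph{layers}. Join the port's men $x_u$ to all women of the block, and its women $z_u$ to all men of the block. From best to worst, the lists in the block are
\begin{align*}
\text{men:}\quad& G_1,\ z_1,\ G_2,\ z_2,\ \dots,\ z_{T-1},\ G_T,\\
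\text{women:}\quad& G_T,\ x_{T-1},\ G_{T-1},\ \dots,\ G_2,\ x_1,\ G_1,
\end{align*}
where $G_u$ stands for the agent's list in $G_u$. The man $x_u$ ranks the women of the block between $w_{2u}$ and his private woman. The woman $z_u$ ranks the men of the block below the early men and above all other men. Both use a fixed order within the block.

\begin{Claim}\label{cl:layer}
Every admissible matching $\mu$ is perfect and matches each block within itself. If a port is selected with label $u$, then $\mu$ restricted to its block is an admissible matching of layer $u$.
\end{Claim}

Fix a completion in which $\mu$ is stable. The early men are matched as in the serial market, since every woman ranks them above all other men. Fix a port. Suppose that the early men take exactly $w_1,\dots,w_\kappa$ among its sorted wires, and put $h=\lfloor\kappa/2\rfloor+1$. For $u<h$, both $z_u$ and $w_{2u}$ are taken by early men. For $u\ge h$, the man $x_u$ is matched to $w_{2u}$.

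Let $\nu$ be a stable matching of layer $h$ in this completion. It is perfect. Let $A$ be the set of men of the block who strictly prefer $\mu$ to $\nu$, and let $B$ be the set of women of the block who strictly prefer $\nu$ to $\mu$. Since $\mu$ is stable, $\nu(B)\subseteq A$.

Now let $m\in A$. His partner under $\mu$ is not a $z_u$, since those he prefers to layer $h$ are taken. So he is matched in a layer $u\le h$. If $u<h$, his partner prefers her edge in $\nu$ by the order of the layers. If $u=h$, she does so by the stability of $\nu$. Hence $\mu(A)\subseteq B$. It follows that $|A|=|B|$ and $\mu(A)=B$.

So every woman in $B$ is matched within the block. Any other woman of the block does at least as well as in $\nu$. She is also matched within the block, because the men $x_u$ with $u\ge h$ are taken. The two sides of the block have equal size, so the block is perfectly matched within itself. As this holds for all blocks, $\mu$ restricted to the hubs is stable in their serial market, and hence perfect.

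If the port is selected with label $u$, then $\kappa=2(u-1)$ and $h=u$. If $u>1$, then $x_{u-1}$ prefers every woman of the block to his partner, so none of them is matched in a layer numbered less than $u$. If $u<T$, then $z_u$ prefers every man of the block to her partner, so none of them is matched in a layer numbered greater than $u$. Thus the block is matched in layer $u$, and stably so. This proves Claim~\ref{cl:layer}.

\medskip\noindent\emph{The referee.}
Give each of the $LT$ layers its own referee, with an independent secret. Given an admissible matching, go through the selected pairs $(j,u)$, skipping those whose referees have passed before. Submit the matching of block $j$ to the referee of its layer $u$. Forward the first rejection, which names a blocking pair of the whole market. If there is none, submit the setting to the examiner. Convert a complaint by Lemma~\ref{lem:circuit}, and pass if the examiner does.

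A pair is covered in the game with the examiner only if its referee has passed. Hence
\begin{align*}
\E[\text{rejections}]
&\ge\sum_{j,u}C\bigl(\Pr[\text{referee }(j,u)\text{ passes}]-\varepsilon\bigr)\\
&\ge LTC\bigl(\E[\text{covered fraction}]-\varepsilon\bigr)
\ \ge\ LTC\bigl(\Pr[\text{pass}]-1/\log T-\varepsilon\bigr).\qedhere
\end{align*}
\end{proof}

To start the stacking, we need many edge-disjoint copies of the market of Lemma~\ref{lem:base}.

\begin{Lem}\label{lem:pack}
Let $T_0=K^{21}/512$. There are $T_0$ perfect $(K^{15}r^2d/4,\ 2/d)$-hard markets on the same $Z$ men and $Z$ women, with pairwise disjoint edge sets.
\end{Lem}

\begin{proof}
Set aside a \emph{pool} of $Z/8$ men and $Z/8$ women. Split its men into $K^{18}/16$ groups of size $2r$, and its women into $K^{17}/32$ groups of size $4Kr$. Both numbers of groups are multiples of $K^{14}$. So, by cyclic shifts, the complete bipartite graph on the groups decomposes into $T_0$ matchings of size $K^{14}$.

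We place $T_0$ copies of the market of Lemma~\ref{lem:base}, one after another, putting the cores of each copy on one of these matchings. Pairs within the pool are used only for edges within cores, so those edges never collide. Each copy will add at most four other edges at any agent.

Place the remaining agents of the current copy one at a time, outside the pool. Each has at most four neighbors already placed, and each such neighbor rules out at most $4T_0$ positions through edges of earlier copies. Since $16T_0+Z/100<7Z/8$, a position is always available.

At least $0.99Z$ agents on each side, equally many, are not used by the current copy. We join them by isolated edges, avoiding pairs within the pool and edges of earlier copies. Each agent has at most $Z/8+4T_0$ forbidden partners, which is less than half of the candidates. Hall's theorem provides the required perfect matching.
\end{proof}

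\subsection{The Lower Bound}

\begin{proof}[Formal Proof of Theorem~\ref{thm:SM}]
By~\eqref{eq:old}, only the lower bound remains. Fix $p>0$. Let $T^*\ge4$ be a constant such that Lemma~\ref{lem:stack} applies to every power of two $T\ge T^*$, and $2/\log T^*\le p/4$. Let $T_0=K^{21}/512$ and $T_{i+1}=2^{\lfloor(\log T_i)/2\rfloor}$, and let $J$ be the last index with $T_J\ge T^*$.

\medskip\noindent\emph{Repeated stacking.}
We construct perfect markets $H_0,\dots,H_J$. The market $H_i$ has $T_{i+1}$ blocks with $Z_i$ agents on each side, and $T_i^2$ hubs on each side. We obtain $H_0$, with $Z_0=Z$, by applying Lemma~\ref{lem:stack} to the markets of Lemma~\ref{lem:pack}.

Given $H_i$ with $i<J$, write $T=T_{i+1}$. On each side, take $T$ sets of $Z_i$ agents and $T$ \emph{hub sets} of $T_i^2$ numbered agents, both indexed modulo $T$. For $u=0,\dots,T-1$, place a copy of $H_i$ as follows. Block $s$ uses set $s$ of the men and set $s+u$ of the women. The hubs use hub set $u$ on both sides. Arrange the other $T-1$ indices in a cycle. For each of these indices, join man number $c$ of its hub set by an isolated edge to woman number $c+u\pmod{T_i^2}$ of the next hub set.

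In each case an edge determines $u$: by the difference of the indices for an edge within a block, by the hub set for an edge at a hub of the copy, and by the difference of the numbers for an isolated edge. The three kinds of edges use different pairs of sets. So the $T$ markets are edge-disjoint. Lemma~\ref{lem:stack} turns them into $H_{i+1}$, with
\[
Z_{i+1}=T_{i+1}(Z_i+T_i^2).
\]

\medskip\noindent\emph{Size and hardness.}
Put $P=T_1T_2\cdots T_{J+1}$. By~\eqref{eq:param}, $\sum_{i\le J}T_i^2\le2T_0^2\le Z/2$. So the number of agents on each side of $H_J$ is at most
\[
ZP\prod_{i\le J}\bigl(1+T_i^2/Z\bigr)\le 2ZP .
\]
The stacking that produces $H_i$ multiplies the hardness by $T_iT_{i+1}$. Hence $H_J$ is $(C,\varepsilon)$-hard with
\[
C=\frac{K^{15}r^2d}{4}\cdot T_0\cdot\frac{P^2}{T_{J+1}}\ \ge\ \frac{d\,(ZP)^2}{2048\,T^*},
\qquad
\varepsilon=\frac2d+\sum_{i\le J}\frac1{\log T_i}\le\frac2d+\frac2{\log T^*}.
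\]
For large $d$ we have $\varepsilon\le p/2$.

\medskip\noindent\emph{Choice of parameters.}
Given a large $n$, let $K$ be the largest power of $16$ with $K^{63}\le n$. Then $d=\Theta(\log n)$ and $n=K^{63+o(1)}$. The number $P$ does not depend on $r$. Since $\log P=\sum_{i=1}^{J+1}\lfloor(\log T_0)/2^i\rfloor$, we have $K^{21-o(1)}\le P\le T_0$. Let $r$ be the largest power of two with $2rK^{18}P\le n$. Then $K^{24}\le r\le K^{24+o(1)}$, so~\eqref{eq:param} holds. Also $n/4<ZP\le n/2$. Thus $H_J$ has at most $n$ agents on each side, and $C=\Omega(n^2\log n)$.

\medskip\noindent\emph{The input and the oracle.}
Pad $H_J$ with isolated edges to $n$ agents on each side. Draw the secret completion, and append all missing partners at the bottom of every list in a fixed order. This is the input. The women's lists do not depend on the secret.

Given a trial $\mu$, let $\mu'$ consist of its pairs that are edges of the market. If $\mu'$ is not admissible, some edge of the market is strictly preferred by both of its ends. The oracle returns the first such edge. It blocks $\mu$ in every completion, and the algorithm could have computed it unaided. If $\mu'$ is admissible, then it is perfect, so $\mu'=\mu$, and the oracle consults the referee and forwards a rejection. From the moment the referee passes, the oracle answers in any truthful way.

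Regard the algorithm's output as one more trial. A stable matching is admissible and cannot be rejected. So if the algorithm succeeds with probability at least $p$, the referee passes with probability at least $p$. The expected number of trials is then at least $C(p-\varepsilon)-1=\Omega(n^2\log n)$. This holds on average over the secret, and hence for some fixed input.
\end{proof}

\section{SAT}

In $\Sat$, a CNF formula with $n$ variables and $m$ clauses is hidden, and $\V$ answers a non-satisfying assignment with the index of a false clause. The algorithm must find a satisfying assignment or report that there is none. The upper bound below refines the elimination algorithm of~\cite{BCZ}. The first lower bound follows their idea of hiding one literal in one clause, with a smaller encoding of the side constraints.

\begin{proof}[Proof of Theorem~\ref{thm:SAT}]
\emph{Upper bound.}
For each $i$, keep the set $L_i$ of literals that may still occur in clause $i$. Initially it contains all $2n$ literals. If no assignment makes some literal of every $L_i$ true, report that the formula is unsatisfiable. Otherwise propose such an assignment. When index $i$ is returned, delete from $L_i$ the literals that were true. At least one is deleted, so each index is returned at most $2n$ times.

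We choose the assignment as follows. Fix at most $m$ variables so that every $L_i$ has a true literal, and consider random values for the others. Call $L_i$ \emph{large} if $i$ has been returned before and $|L_i|\ge20m$. Such a set contains no complementary pair, so at least $0.95|L_i|$ of its literals are independent fair coins. By Hoeffding's inequality, fewer than a quarter of its literals are true with probability at most $e^{-|L_i|/10}<1/m$. So some assignment makes at least a quarter of every large set true, and we propose it. Each index is now returned at most $1+O(\log n)+20m$ times. Together with the bound $2n$, this gives $O(m\min\{m,n\}+m\log n)$ trials.

\medskip
For the lower bounds, let $k=\lfloor\log(m/2)\rfloor\le n/2-1$, and let $Y$ be a vector of $k$ variables. For $y\in\{0,1\}^k$, the condition $Y\ne y$ is a clause. We pad all formulas with tautologies to exactly $m$ clauses.

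\medskip\noindent\emph{The bound $\Omega(m\min\{m,n\})$.}
Let $t=\lfloor\min\{m,n\}/6\rfloor$. If $t=0$, then $m<6$ and the next bound is stronger, so assume $t\ge1$. Take variables $u_1,\dots,u_t,q_1,\dots,q_t$ and the public clauses
\[
u_i\to q_i\quad(i\le t),\qquad q_i\to q_{i+1},\quad q_i\to\bar u_{i+1}\quad(i<t).
\]
This is the sequential encoding~\cite{Sinz} of ``at most one $u_i$ is true'', and it allows any single $u_i$ to be true. Add the clause $Y\ne y$ for every $y$. Finally, for a uniformly random pair $(y^*,i^*)$, add the literal $u_{i^*}$ to the clause of $y^*$. We have used at most $n$ variables and $m$ clauses.

The formula is satisfiable, and every solution has $Y=y^*$ and $u_{i^*}=1$. The oracle returns a false public clause whenever there is one. Any other trial tests at most one pair $(y,i)$ and reveals only whether it is the hidden pair. So $\Omega(2^kt)$ trials are needed in expectation.

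\medskip\noindent\emph{The bound $\Omega(m\log n)$.}
For each $y$, choose a variable $x_y$ independently and uniformly from the $n-k$ variables outside $Y$, and take the two clauses
\[
(Y\ne y)\vee x_y\qquad\text{and}\qquad(Y\ne y)\vee\bar x_y .
\]
The formula is unsatisfiable. A trial with $Y=y$ falsifies exactly one of these two clauses and no other, so its answer is a single bit.

Suppose that the algorithm stops while, for some $y$, another variable $x'$ outside $Y$ has agreed with $x_y$ in all trials with $Y=y$. Replacing $\bar x_y$ by $\bar x'$ in the second clause of $y$ gives a satisfiable formula with the same answers, on which the algorithm errs. Hence the answers received by a zero-error algorithm determine every $x_y$. By the entropy bound for binary decision trees, the expected number of trials is at least $2^k\log(n-k)=\Omega(m\log n)$.
\end{proof}

\section{Concluding Remarks}

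Finding one stable matching by trial and error takes, up to a constant factor, as many trials as there are bits in the preference lists. For SAT with few clauses, in contrast, the number of variables matters only logarithmically. Several questions remain.
\begin{itemize}
\item Our proof relies on the oracle's choice of what to reveal. Is the complexity of stable matching also $\Theta(n^2\log n)$ when the algorithm chooses pairwise comparisons, or in the communication model of~\cite{GNOR}?
\item The referee of Lemma~\ref{lem:base} remembers its pointers. Does the randomized lower bound hold for an oracle whose answer depends only on the input and the current trial?
\item Our hard inputs are highly structured, and the constant in Theorem~\ref{thm:SM} is tiny. Is there a simpler hard distribution?
\item What is the trial complexity of SAT for $2^{n/2}<m<2^n$?
\end{itemize}

\end{document}
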